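# U-statistics of block maxima: all orders and ranks, a sharp mixing condition, and strict efficiency of sliding blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher and Staud proved a central limit theorem for non-degenerate U-statistics of order two based on disjoint or sliding block maxima. We determine the limit law for every order and every rank of degeneracy. A single mixing condition suffices for all ranks. It is weaker than theirs, and we show that it is sharp. We also prove that sliding blocks always reduce a nonzero limiting variance strictly, provided that overlapping blocks are not used together when the rank exceeds two. As an application we obtain distribution-free limits for Hoeffding's $D$ and the Bergsma–Dassios sign covariance of sliding block maxima.

## 1. Introduction

Consider $n$ observations of a stationary time series, a block length $r$, and $m=\lfloor n/r\rfloor$.

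**Previous results.** Bücher and Staud [1, Theorem 3.5] prove asymptotic normality, at rate $\sqrt m$, of U-statistics of order two of disjoint and sliding block maxima. They assume moments of order $2+\nu$, a locally bounded and Lebesgue-a.e. continuous location-scale kernel, and
$$
(r/\ell)\alpha(\ell)\to0,\qquad m\,\alpha(\ell)\to0,\qquad m^{1+\omega}\beta(r)\to0 \tag{1}
$$
for some $\ell\to\infty$ with $\ell=o(r)$ and some $\omega>2/\nu$. They remark that higher orders should be treatable. For degenerate kernels their limit is a point mass.

They also obtain $\sigma^2_{\rm sb}\le\sigma^2_{\rm db}$ for the sliding and disjoint variances, using a lemma of Zou, Volgushev and Bücher [2]. In dimension one, [3] characterises equality by the attainment of a maximal correlation, without deciding whether it can occur. Strict inequality was known in examples, such as indicator functions in Robert, Segers and Ferro [4].

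For a fixed mixing sequence, the non-degenerate theory goes back to Yoshihara [5] and was recently sharpened by Giraudo [6]. The standard second moment bound for bounded canonical kernels of order $k$ involves $\sum_j j^{k-1}\beta(j)$; see [6], which builds on work of Arcones. Borisov and Volodko [7] obtain degenerate limits for kernels with absolutely summable expansions.

**New results.**

1. Theorem 1 gives the limit law for all orders and ranks. It replaces (1) by
$$\sum_{j\le n}\beta(j)^{\nu/(2+\nu)}=o(r).$$
If the series converges, every $r\to\infty$ with $r=o(n)$ is allowed.
2. Theorem 2 proves that $\sigma^2_{\rm sb}<\sigma^2_{\rm db}$ whenever $\sigma^2_{\rm db}>0$, in every dimension. It extends the comparison to degenerate limits, in convex order.
3. Theorem 3 shows, for every finite $\nu$, that $o(r)$ cannot be replaced by $O(r)$.

The main tool is a colouring argument (Lemma 6). It bounds canonical sums in probability under a mixing condition that does not depend on their order.

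We work with $\beta$-mixing throughout. Our results therefore do not contain the $\alpha$-mixing theorems for means in [8] or for univariate Lipschitz-type kernels in the supplement of [1].

## 2. Setting and results

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary in $\mathbb R^d$, with absolute regularity coefficients $\beta(j)$. Operations on vectors are componentwise. Let $r=r_n\to\infty$ and $m\to\infty$. For norming vectors $a_r>0$ and $b_r$, put
$$
M_{r,i}=\max(X_i,\dots,X_{i+r-1}),\qquad Z_{r,i}=(M_{r,i}-b_r)/a_r,
$$
and let $P_r$ be the law of $Z_{r,1}$. We treat three schemes.

| scheme | $Y_i$ | $N$ | $w$ | $v$ |
|---|---|---|---|---|
| db (disjoint) | $Z_{r,(i-1)r+1}$ | $m$ | $1$ | $1$ |
| sb (sliding) | $Z_{r,i}$ | $n-r+1$ | $r$ | $1$ |
| no (sliding, no overlap within a tuple) | $Z_{r,i}$ | $n-r+1$ | $r$ | $r$ |

In each scheme $N/w\sim m$. Let $\mathcal J_k$ be the set of $\mathbf i\in\{1,\dots,N\}^k$ whose entries are at mutual distance at least $v$, and write $Y_{\mathbf i}=(Y_{i_1},\dots,Y_{i_k})$. For a symmetric Borel kernel $h:(\mathbb R^d)^p\to\mathbb R$, set
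$$
U_n=\frac1{|\mathcal J_p|}\sum_{\mathbf i\in\mathcal J_p}h(Y_{\mathbf i}),\qquad \theta_r=\int h\,dP_r^{\otimes p}.
$$
The third scheme was suggested in [1, Remark 3.8]. For the location-scale kernels of [1], $U_n-\theta_r$ is exactly the estimation error of the observable statistic divided by the scale factor $f(a_r,b_r)$ used there.

### Assumptions

Call a law on $(\mathbb R^d)^k$ *admissible* if its $k$ arguments split into independent groups, each distributed as some $Y_{\mathbf i}$ with $\mathbf i\in\bigcup_s\mathcal J_s$. Fix $\nu\in(0,\infty]$ and let $\delta=\nu/(2+\nu)$, with $\delta=1$ if $\nu=\infty$. Let $\|g\|_n$ be the supremum of the $L^{2+\nu}$-norms of $g$ over all admissible laws.

- **(D)** There is a distribution function $G$ with continuous margins such that $P\{(M_{\lfloor rs\rfloor,1}-b_r)/a_r\le x\}\to G(x)^s$ for all $x$ and all $s>0$.
- **(M)** $\eta_n:=r^{-1}\sum_{j=1}^n\beta(j)^\delta\to0$.
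- **(H)** $\limsup_n\|h\|_n<\infty$.
- **(C)** $h$ is continuous $G^{\otimes p}$-almost everywhere.

A condition of the same shape as (M), for maximal correlations, appears in [4].

By (D), each $G^s$ is a distribution function, which we identify with its law. For degenerate statistics in scheme sb, the values of $h$ at ties matter. There we use one more condition.

- **(C\*)** For all $a\le p/2$ and $\xi_1,\dots,\xi_a\in(0,1)$, the function
$$h(A_1\vee B_1,B_1\vee A_1',\dots,A_a\vee B_a,B_a\vee A_a',z_{2a+1},\dots,z_p)$$
of the variables $A_j,B_j,A'_j,z_j$ is almost everywhere continuous with respect to $\bigotimes_{j}(G^{\xi_j}\otimes G^{1-\xi_j}\otimes G^{\xi_j})\otimes G^{\otimes(p-2a)}$.

Continuous kernels satisfy (C\*). So do *rank kernels*, meaning functions of the signs of coordinatewise differences of the arguments. Indeed, these signs are locally constant wherever the underlying variables have no coordinatewise ties.

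### The limits

For a law $P$, define the Hoeffding projections
$$
\pi_k^Ph(x_1,\dots,x_k)=\int h\;d\big[(\delta_{x_1}-P)\otimes\dots\otimes(\delta_{x_k}-P)\otimes P^{\otimes(p-k)}\big].
$$
Put $h_{k,r}=\pi_k^{P_r}h$ and $h_k=\pi_k^Gh$.

Let $G_\xi$ be the law of $(A\vee B,B\vee A')$ for independent $A,A'\sim G^\xi$ and $B\sim G^{1-\xi}$. Let $\Gamma=\int_0^1G_\xi\,d\xi$; both its marginals are $G$. On the space $\mathcal H$ of centred functions in $L^2(G)$, define $K$ by
$$
\langle f,Kg\rangle=2\int f(x)g(y)\,\Gamma(dx,dy).
$$
This operator is bounded and self-adjoint. Conditioning on $B$ shows that it is nonnegative.

Write
$$e_{k,a}=\frac{k!}{2^aa!(k-2a)!},\qquad \mathrm{He}_k(x;\tau)=\sum_{a\le k/2}e_{k,a}(-\tau)^ax^{k-2a}.$$
For a bounded nonnegative operator $Q$ on $\mathcal H$, let $W^Q$ be the centred Gaussian process with covariance $\langle f,Qg\rangle$. The multiple Wiener–Itô integral $I_k^Q$ is the bounded linear map from the symmetric part of $\mathcal H^{\otimes k}$ into $L^2$ determined by
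$$I_k^Q(f^{\otimes k})=\mathrm{He}_k(W^Q(f);\langle f,Qf\rangle).$$
For $k\ge1$, $I_k^Q(g)$ is centred with variance $k!\langle g,Q^{\otimes k}g\rangle$; see [9]. We let $I_0^Q$ be the identity on constants.

Finally, let $\mathrm{Tr}^ag$ be the integral of $g$ against $(2\Gamma)^{\otimes a}$ in its first $2a$ arguments. Define the Hu–Meyer type sum
$$
J_k(g)=\sum_{a\le k/2}e_{k,a}\,I^K_{k-2a}(\mathrm{Tr}^ag).
$$
Thus $J_1=I_1^K$, and $J_2(g)$ differs from $I_2^K(g)$ by a constant. The identity $x^k=\sum_ae_{k,a}\tau^a\mathrm{He}_{k-2a}(x;\tau)$ gives $J_k(f^{\otimes k})=W^K(f)^k$ for $f\in\mathcal H$.

### Results

**Theorem 1.** Assume (D), (M), (H) and (C). Let $1\le c\le p$, and suppose that
$$
\|h_{k,r}\|_n=o(m^{-(c-k)/2})\qquad\text{for }1\le k<c. \tag{2}
$$
Then
$$
m^{c/2}(U_n^{\rm db}-\theta_r)\Rightarrow\binom pcI_c^{\rm Id}(h_c),\qquad
m^{c/2}(U_n^{\rm no}-\theta_r)\Rightarrow\binom pcI_c^{K}(h_c).
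$$
If $c=1$, or if (C\*) holds, then also
$$
m^{c/2}(U_n^{\rm sb}-\theta_r)\Rightarrow\binom pcJ_c(h_c).
$$

Condition (2) expresses exact or approximate degeneracy. It is void for $c=1$, where the limits are centred normal with variances
$$\sigma_{\rm db}^2=p^2\|h_1\|^2,\qquad \sigma^2_{\rm sb}=p^2\langle h_1,Kh_1\rangle.$$

**Theorem 2.** Let $G$ be as in (D).

(a) For every nonzero $f\in\mathcal H$, we have $0<\langle f,Kf\rangle<\|f\|^2$.

(b) For every nonzero symmetric $g\in\mathcal H^{\otimes c}$,
$$0<\operatorname{Var}I_c^K(g)<\operatorname{Var}I_c^{\rm Id}(g).$$
Moreover, $E\Phi(I_c^K(g))\le E\Phi(I_c^{\rm Id}(g))$ for every convex $\Phi:\mathbb R\to\mathbb R$.

(c) Let $d=1$, $Z\sim G$ and $S=-\log G(Z)$. For $f\in\mathcal H$, write $f(Z)=F(S)$ and $RF(u)=F(u)-E[F(S)\mid S>u]$. Then
$$
\|f\|^2=E[RF(S)^2],\qquad \langle f,Kf\rangle=E\Big[\frac{2(S-1+e^{-S})}{S^2}\,RF(S)^2\Big].
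$$

**Theorem 3.** For every $\nu\in(0,\infty)$ there are a real stationary series and block lengths $r_n$ with the following properties. Conditions (D), (H) and (C) hold for $h(x,y)=(x+y)/2$, and $\eta_n=O(1)$. Yet neither $\sqrt m(U_n^{\rm db}-\theta_r)$ nor $\sqrt m(U_n^{\rm sb}-\theta_r)$ converges to a normal law, degenerate or not.

**Corollary 4.** Let $d=2$. Suppose that the two component series are independent of each other and have continuous margins, that (D) holds, and that $\sum_{j\le n}\beta(j)=o(r)$. Let $h$ be a symmetric rank kernel. Under the uniform law on $[0,1]^2$, let $\theta$ be its mean and suppose its first nonzero Hoeffding projection has order $c\in\{1,2\}$.

Then, in each scheme, $m^{c/2}(U_n-\theta)$ has a nonconstant limit whose law depends only on $h$. The limiting variance in schemes sb and no is at most $(2/3)^c$ times that in scheme db.

Kendall's $\tau$ and Spearman's $\rho$ have $c=1$. Hoeffding's $D$ and the Bergsma–Dassios sign covariance have $c=2$; see [10].

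### Remarks

*Theorem 1 contains the limit theorem of [1].* Their domain-of-attraction condition gives (D) by max-stability, and their moment condition gives (H) for $p=2$. Since $1+\omega>1/\delta$, condition (1) implies
$$\eta_n\le r^{-1}\sum_{j\le r}\beta(j)^\delta+(n/r)\beta(r)^\delta\to0.$$
To check (C), note that the set of continuity points of a location-scale kernel is invariant under $(x,y)\mapsto((x-b)/a,(y-b)/a)$. These maps act transitively on each of the $2^d$ open sets on which $x-y$ has prescribed nonzero signs. A Lebesgue-a.e. continuous kernel is therefore continuous on all these sets, whose union has full $G^{\otimes2}$-measure.

The containment is strict. If $\beta(j)\asymp j^{-b}$ with $b\delta>1$, then (1) forces $r\gg n^{1/(1+b\delta)}$, whereas (M) holds for every $r\to\infty$.

*The constants in Theorem 2(a) are optimal.* For the centred indicator of $(-\infty,x]$ and $u=-\log G(x)$, formula (9) below gives the variance ratio $2(e^u-1-u)/\{u(e^u-1)\}$, as in [4]. This takes every value in $(0,1)$.

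*For $c\ge3$, overlaps can reverse the comparison.* Take i.i.d. Gumbel data, normalised so that $P_r=G$. Let $h=f^{\otimes3}$, with $f$ bounded, continuous and centred, and with $\langle f,Kf\rangle/\|f\|^2$ close to one. The limiting variance in scheme sb is $15\langle f,Kf\rangle^3$, which exceeds the value $6\|f\|^6$ in scheme db. By Theorem 2(b), scheme no never has this defect.

## 3. A bound for canonical sums

Assume (D) and (M). Since $\beta$ is nonincreasing and at most one,
$$
j\beta(j)\le r\eta_n\qquad(j\le n). \tag{3}
$$
In particular $\beta(j)\to0$. We first record a standard fact.

**Lemma 5.** Take finitely many disjoint intervals of lengths $s_jr+o(r)$, with $s_j>0$. Their maxima, normalised by $a_r$ and $b_r$, converge jointly to independent vectors with laws $G^{s_j}$.

*Proof.* By monotonicity, (D) holds for lengths $sr+o(r)$. Remove the last $\lceil\varepsilon r\rceil$ points of each interval. This changes the joint distribution function at $(x_j)_j$ by at most
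$$\sum_j\{G(x_j)^{s_j-\varepsilon}-G(x_j)^{s_j}\}+o(1).$$
For the shortened intervals, the joint distribution function factorises up to $O(\beta(\lceil\varepsilon r\rceil))$. Let $n\to\infty$, then $\varepsilon\downarrow0$. ∎

The $\beta$-coefficient of $(Y_i)$ at lag $l$ is at most $\bar\beta(l)$, where $\bar\beta(l)=1$ for $0\le l<w$ and $\bar\beta(l)=\beta((l-w)r/w+1)$ for $l\ge w$. By monotonicity,
$$
\sum_{l=2w}^{N}\bar\beta(l)^\delta\le w\eta_n. \tag{4}
$$
Put $L=\lceil\sqrt m\,(\eta_n+1/m)^{1/4}\rceil$ and $q=wL$. By (3), $\bar\beta(q)\le\eta_n/(L-1)$ for large $n$. Hence
$$
L\to\infty,\qquad \varepsilon_n:=q/\sqrt{Nw}\to0,\qquad (N/q)\bar\beta(q)\to0. \tag{5}
$$

Call a symmetric kernel $g$ of order $k$ *canonical* if $\int g(x,y)P_r(dx)=0$ for almost every $y\in(\mathbb R^d)^{k-1}$ under every admissible law. Admissible laws are closed under taking marginals and under appending independent $P_r$-distributed arguments. So, by Fubini and Jensen, if $\|\psi\|_n<\infty$ then $\pi_k^{P_r}\psi$ is canonical and $\|\pi_k^{P_r}\psi\|_n\le2^k\|\psi\|_n$.

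Define
$$
\Lambda_n=\frac1w\sum_{l=v}^{2w-1}\mathrm{Law}(Y_1,Y_{1+l}),\qquad
V_n(g)=\sum_{a\le k/2}\int g^2\,d\big(\Lambda_n^{\otimes a}\otimes P_r^{\otimes(k-2a)}\big).
$$
The mass of $\Lambda_n$ is at most two, so $V_n(g)\le C_k\|g\|_n^2$.

**Lemma 6.** Let $g_n$ be canonical of order $k$ with $\|g_n\|_n\le M$. Let $|\omega_n(\mathbf i)|\le1$ be deterministic weights, and put
$$
T=(Nw)^{-k/2}\sum_{\mathbf i\in\{1,\dots,N\}^k}\omega_n(\mathbf i)g_n(Y_{\mathbf i}).
$$

(a) If $\omega_n$ vanishes off $\mathcal J_k$, then for all $t>0$,
$$\limsup_nP(|T|>t)\le C_kt^{-2}\limsup_nV_n(g_n).$$

(b) Let $g_n=(f-P_rf)^{\otimes k}$ with $f$ bounded. Suppose that every tuple in the support of $\omega_n$ has three entries at mutual distance less than $2w$, repetitions being allowed. Then $T\to0$ in probability.

*Proof. Step 1: colouring.* Cut $\{1,\dots,N\}$ into consecutive intervals of length $q$, the last possibly shorter. Colour them cyclically with $k+1$ colours. Every $k$-tuple misses a colour; assign it to the first colour it misses. This splits $T$ into $k+1$ sums $T_e$, one for each colour $e$.

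Deleting colour $e$ leaves *runs* of length at most $kq$, separated by $q$ indices. The sum $T_e$ depends only on the variables in these runs. Let $P^*$ be the law under which the runs keep their distributions and are independent. By induction on the number of runs, $P^*$ is within total variation distance $(N/q)\bar\beta(q)=o(1)$ of their true joint law. By Chebyshev's inequality it therefore suffices to bound
$$
E^*T_e^2\le(Nw)^{-k}\sum_{\mathbf i,\mathbf j}\big|E^*[g_n(Y_{\mathbf i})g_n(Y_{\mathbf j})]\big|. \tag{6}
$$
Here $\mathbf i$ and $\mathbf j$ range over the tuples occurring in $T_e$.

*Step 2: one mixing factor for each run.* Partition the $2k$ positions of $(\mathbf i,\mathbf j)$ according to the run in which their indices lie. If some part is a singleton, the expectation vanishes because $g_n$ is canonical.

Otherwise, for each part $B$, let $P_B$ be the joint law of its variables. Let $P_B'$ be the law obtained by making one variable of smallest index independent of the others. The total mass of $|P_B-P'_B|$ is at most $2\bar\beta(\gamma_B)$, where $\gamma_B\ge0$ is the gap between the two smallest indices in $B$, counted with multiplicity.

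Put $\Psi=g_n\otimes g_n$. Consider any product $\bigotimes_BQ_B$ with $Q_B\in\{P_B,P_B'\}$. Under this law, the $L^{1+\nu/2}$-norm of $\Psi$ is at most $M^2$. In case (a), this holds because both $k$-tuples have admissible laws. In case (b), it holds after taking $M\ge\sup|g_n|$.

If some $Q_B$ equals $P_B'$, then $\Psi$ has integral zero, again because $g_n$ is canonical. Consequently
$$E^*\Psi=\int\Psi\,d\bigotimes_B(P_B-P_B').$$
Apply Hölder's inequality to the measure $\bigotimes_B|P_B-P_B'|\le\bigotimes_B(P_B+P_B')$. This gives a product version of Yoshihara's inequality [5]:
$$
|E^*\Psi|\le 2^{k}M^2\prod_B\bar\beta(\gamma_B)^\delta. \tag{7}
$$

*Step 3: negligible terms.* For a part of size $s\ge2$, sum $\bar\beta(\gamma_B)^\delta$ over all placements of its indices inside a common run. By (4), the result is at most
$$
s^2Nw(2+\eta_n)(kq)^{s-2}=O\big((Nw)^{s/2}\varepsilon_n^{s-2}\big).
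$$
For $s=2$, the placements with $\gamma_B\ge2w$ contribute only $O(Nw\eta_n)$.

The sizes of the parts add up to $2k$. Hence, by (7), all terms of (6) with a part of size at least three, or with a pair at distance at least $2w$, contribute $O(\varepsilon_n+\eta_n)=o(1)$ in total.

In case (b), the three close indices lie in the same run once $q\ge2w$. This proves (b).

*Step 4: the remaining terms.* We are left with partitions into $k$ pairs, each at distance less than $2w$. Use
$$|g_n(Y_{\mathbf i})g_n(Y_{\mathbf j})|\le\tfrac12\{g_n(Y_{\mathbf i})^2+g_n(Y_{\mathbf j})^2\}.$$
By symmetry it suffices to treat the first square.

Fix a partition with $a$ pairs inside $\mathbf i$, and fix their lags $l_1,\dots,l_a\in[v,2w)$. Under $P^*$, up to the order of its arguments, $Y_{\mathbf i}$ has law
$$\bigotimes_{s\le a}\mathrm{Law}(Y_1,Y_{1+l_s})\otimes P_r^{\otimes(k-2a)}.$$
There are at most $(2N)^a(4Nw)^{k-a}\le4^k(Nw)^kw^{-a}$ corresponding choices of $(\mathbf i,\mathbf j)$. Summing over lags and partitions bounds this part of (6) by $C_kV_n(g_n)$. ∎

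After normalising $g_n$, part (a) gives $T=O_P(\|g_n\|_n)$. We write $T_k(g)$ for the sum $T$ with weights $\mathbf 1_{\mathcal J_k}$.

## 4. Proof of Theorem 1

As in the i.i.d. theory of Dynkin and Mandelbaum [11], we first treat product kernels and then approximate.

Let $Q=\mathrm{Id}$ in scheme db and $Q=K$ otherwise. For bounded continuous $f$, write $\bar f=f-P_rf$, $f^\circ=f-Gf$ and $\sigma^2(f)=\langle f^\circ,Qf^\circ\rangle$.

**Lemma 7.** Jointly for finitely many bounded continuous functions $f$,
$$
T_k(\bar f^{\otimes k})\Rightarrow\mathrm{He}_k\big(W^Q(f^\circ);\tau(f)\big).
$$
Here $\tau(f)=\sigma^2(f)$ in schemes db and no, and $\tau(f)=0$ in scheme sb.

*Proof.* First let $k=1$. By the Cramér–Wold device it suffices to treat one function $f$. Let $\gamma_n(l)=\operatorname{Cov}(f(Y_1),f(Y_{1+l}))$, so that $|\gamma_n(l)|\le C\bar\beta(|l|)$. Lemma 5, dominated convergence and (4) give
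$$
\frac1w\sum_{|l|<w}\gamma_n(l)\to\sigma^2(f),\qquad \frac1w\sum_{w\le|l|<N}|\gamma_n(l)|\to0 .
$$
Thus $\sum_{i\in A}\bar f(Y_i)$ has variance at most $Cw|A|$ for every $A\subset\{1,\dots,N\}$. If $A$ is an interval with $|A|/w\to\infty$, the variance is $w|A|(\sigma^2(f)+o(1))$.

Choose integers $L'$ with $L/L'\to0$ and $L'/\sqrt m\to0$. Take big blocks of length $wL'$ separated by gaps of length $q$. The indices outside the big blocks number $o(N)$, so they are negligible. By (5), the big blocks may be replaced by independent copies. Their normalised sums are bounded by $CL'/\sqrt m\to0$, and their variances add up to $\sigma^2(f)+o(1)$. Lindeberg's theorem proves the case $k=1$.

Next put
$$R_n=(Nw)^{-1}\sum_{|i-j|<v}\bar f(Y_i)\bar f(Y_j).$$
We claim that $R_n\to\tau(f)$ in probability. In scheme sb, $|R_n|\le C/r$. In the other schemes $v=w$, so $ER_n\to\sigma^2(f)$. Also, $R_n$ is an average of $N$ uniformly bounded variables, the $i$th depending only on indices within distance $w$ of $i$. By (4), $\operatorname{Var}R_n=O(w/N)\to0$. This proves the claim.

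For general $k$, expand
$$
\mathbf 1_{\mathcal J_k}(\mathbf i)=\prod_{s<t}\big(1-\mathbf 1\{|i_s-i_t|<v\}\big)
$$
as a signed sum over graphs on $\{1,\dots,k\}$. A graph with two edges sharing a vertex contributes $o_P(1)$, by Lemma 6(b). There are $e_{k,a}$ matchings with $a$ edges, and each contributes exactly $(-R_n)^aT_1(\bar f)^{k-2a}$. Therefore
$$T_k(\bar f^{\otimes k})=\mathrm{He}_k(T_1(\bar f);R_n)+o_P(1),$$
which proves the lemma. ∎

**Reduction to one projection.** Hoeffding's decomposition gives, almost surely,
$$
U_n-\theta_r=\sum_{k=1}^p\binom pk\sum_{\mathbf i\in\mathcal J_k}u_k(\mathbf i)\,h_{k,r}(Y_{\mathbf i}).
$$
Here $u_k(\mathbf i)$ is the proportion of tuples in $\mathcal J_p$ that begin with $\mathbf i$. Uniformly in $\mathbf i$, we have $u_k(\mathbf i)=N^{-k}(1+O(v/N))$.

By Lemma 6(a), the $k$th inner sum equals $m^{-k/2}\{T_k(h_{k,r})+o_P(\|h_{k,r}\|_n)\}$, and $T_k(h_{k,r})=O_P(\|h_{k,r}\|_n)$. Using (2) for $k<c$ and (H) for $k\ge c$, we obtain
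$$
m^{c/2}(U_n-\theta_r)=\binom pcT_c(h_{c,r})+o_P(1).
$$

**Approximation.** In schemes db and no, set
$$\mu=G^{\otimes p},\qquad \mathcal L(\psi)=I_c^Q(\pi_c^G\psi).$$
In scheme sb, set
$$\mu=\sum_{a\le c/2}\Gamma^{\otimes a}\otimes G^{\otimes(p-2a)},\qquad \mathcal L(\psi)=J_c(\pi_c^G\psi).$$
In all cases $\mathcal L$ is linear on symmetric kernels $\psi\in L^2(\mu)$. Since the marginals of $\Gamma$ are $G$, Jensen's inequality gives $E\mathcal L(\psi)^2\le C\int\psi^2d\mu$.

Let $\varphi=\sum_j\lambda_jf_j^{\otimes p}$ be a finite sum with bounded continuous $f_j$. Then
$$\pi_c^{P_r}\varphi=\sum_j\lambda_j(P_rf_j)^{p-c}\bar f_j^{\otimes c},$$
so Lemma 7 gives $T_c(\pi_c^{P_r}\varphi)\Rightarrow\mathcal L(\varphi)$.

Put $\psi=h-\varphi$. Both marginals of $\Lambda_n$ are at most $2P_r$, so Jensen's inequality gives
$$
V_n(\pi_c^{P_r}\psi)\le C\sum_{a\le c/2}\int\psi^2\,d\big(\Lambda_n^{\otimes a}\otimes P_r^{\otimes(p-2a)}\big).
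$$
We pass to the limit in these integrals. In scheme db, $\Lambda_n$ is the law of the maxima of two disjoint blocks. In the other schemes,
$$\Lambda_n=\int_{v/r}^2\mathrm{Law}(Y_1,Y_{1+\lfloor\xi r\rfloor})\,d\xi.$$
For $\xi\ge1$ the two blocks are again disjoint. The range $\xi<1$ occurs only in scheme sb. There the pair has the form $(A_n\vee B_n,B_n\vee A_n')$, and by Lemma 5 the law of $(A_n,B_n,A_n')$ converges to $G^\xi\otimes G^{1-\xi}\otimes G^\xi$.

For fixed values of the parameters $\xi$, the continuous mapping theorem applies by (C), or by (C\*) when overlapping pairs occur. Condition (H) gives uniform integrability of $\psi^2$ and a bound uniform in the parameters. Dominated convergence now shows that $h\in L^2(\mu)$ and that
$$\limsup_nV_n(\pi_c^{P_r}\psi)\le C\int\psi^2d\mu,$$
with $C$ depending only on $p$. By Lemma 6(a),
$$
\limsup_nP\big(|T_c(h_{c,r})-T_c(\pi_c^{P_r}\varphi)|>t\big)\le Ct^{-2}\int(h-\varphi)^2d\mu. \tag{8}
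$$

The right side of (8) can be made arbitrarily small. To see this, replace $\mu$ by its symmetrisation, which does not change the integral. Products of bounded continuous functions span a dense subspace of $L^2(\mu)$. Symmetrisation is a contraction on this space, and polarisation writes a symmetrised product as a linear combination of tensor powers.

Together with the continuity of $\mathcal L$, the standard approximation theorem for weak convergence [12, Theorem 3.2] yields $T_c(h_{c,r})\Rightarrow\mathcal L(h)$. ∎

## 5. Proofs of Theorem 2 and Corollary 4

For $0<s<1$, let
$$\rho_s(f,g)=\operatorname{Cov}\big(f(A\vee B),g(B\vee A')\big),$$
where $B\sim G^s$ and $A,A'\sim G^{1-s}$ are independent. Let $\rho_1$ be the covariance under $G$. Then
$$0\le\rho_s(f,f)=\operatorname{Var}E[f(A\vee B)\mid B]\le\operatorname{Var}_Gf,$$
and $\langle f,Kf\rangle=2\int_0^1\rho_s(f,f)\,ds$ for $f\in\mathcal H$.

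**A power series.** We derive directly an expansion that corresponds to the Poisson chaos expansion of Last and Penrose [13].

For $G(x)>0$, let $\mathbf 1_x$ be the indicator of $(-\infty,x]$. These functions span a dense subspace of $L^2(G)$. The union bound for $G^s$ gives $1-G(x\wedge y)^s\le(1-G(x)^s)+(1-G(y)^s)$. Dividing by $s$ and letting $s\downarrow0$ yields $G(x\wedge y)\ge G(x)G(y)$. Hence
$$u(x,y)=\log\frac{G(x\wedge y)}{G(x)G(y)}$$
is finite, and a direct calculation gives
$$
\rho_s(\mathbf 1_x,\mathbf 1_y)=G(x)G(y)\big(e^{su(x,y)}-1\big). \tag{9}
$$

Dividing (9) by $s$ and letting $s\downarrow0$ shows that $u$ is a positive semidefinite kernel. By Schur's product theorem, so are all its powers. On the span of the indicators we therefore have
$$
\rho_s(f,f)=\sum_{j\ge1}s^jv_j(f),\qquad \sum_{j\ge1}v_j(f)=\operatorname{Var}_Gf, \tag{10}
$$
with nonnegative quadratic forms $v_j$. The map $f\mapsto(v_j(f)^{1/2})_j$ is 1-Lipschitz into $\ell^2$, so (10) extends to all of $L^2(G)$. In particular, for $f\in\mathcal H$,
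$$
\langle f,Kf\rangle=\sum_{j\ge1}\frac{2}{j+1}v_j(f). \tag{11}
$$

**Proof of (a).** By (10) and (11), $0<\langle f,Kf\rangle\le\|f\|^2$ for $f\ne0$. Suppose equality holds on the right. Then $v_j(f)=0$ for all $j\ge2$, so $\rho_{1/2}(f,f)=\|f\|^2/2$.

Let $A,A',B$ be independent with law $G^{1/2}$, and put $g(x)=Ef(A\vee x)$. Then $Eg(A)=0$ and
$$
E\{f(A\vee B)-g(A)-g(B)\}^2=\|f\|^2-2\rho_{1/2}(f,f)=0.
$$
On the event $\{B\ge A\vee A'\}$ we get $g(A)=f(B)-g(B)=g(A')$ almost surely.

This event has positive conditional probability given $(A,A')$, almost surely. Indeed, $B$ is distributed as the maximum of $d$ independent vectors with law $G^{1/(2d)}$. Use the $j$th vector for the $j$th coordinate. Writing $G_j$ for the margins of $G$, we obtain
$$P(B\ge x)\ge\prod_{j\le d}\big(1-G_j(x_j)^{1/(2d)}\big).$$
By continuity of the margins, this is almost surely positive at $x=A\vee A'$.

Hence $g(A)=g(A')$ almost surely. Since $A$ and $A'$ are independent, $g(A)$ is constant, and therefore zero. Thus $f(A\vee B)=0$ almost surely, that is, $f=0$.

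**Proof of (b).** By (a), the nonnegative operators $K$ and $\mathrm{Id}-K$ are injective, and so have dense range. It follows that $K^{\otimes c}$ and $(\mathrm{Id}-K)\otimes\mathrm{Id}^{\otimes(c-1)}$ have dense range. Being nonnegative, they have strictly positive quadratic forms. The variance inequalities now follow from
$$\mathrm{Id}-K^{\otimes c}\ge(\mathrm{Id}-K)\otimes\mathrm{Id}^{\otimes(c-1)}.$$

For the convex order, realise $W^{\rm Id}$ as the sum of independent processes $W^K$ and $W^{{\rm Id}-K}$. The generating function $\sum_k\mathrm{He}_k(x;\tau)t^k/k!=e^{tx-t^2\tau/2}$ shows that
$$E[I_c^{\rm Id}(g)\mid W^K]=I_c^K(g)$$
when $g=f^{\otimes c}$. By linearity and density this holds for all symmetric $g$. Jensen's inequality finishes the proof.

**Proof of (c).** The operator $R$ is the one used by Efron and Johnstone [14]. It is bounded on $L^2(e^{-u}du)$, by Hardy's inequality in the variable $e^{-u}$.

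The function $\mathbf 1_x$ corresponds to $F_t=\mathbf 1_{[t,\infty)}$ with $t=-\log G(x)$, and $RF_t(u)=-e^{u-t}\mathbf 1\{u<t\}$. Therefore
$$
E\big[se^{-(1-s)S}RF_t(S)RF_{t'}(S)\big]=e^{-t-t'}\big(e^{s(t\wedge t')}-1\big),
$$
which is the right side of (9). By density,
$$\rho_s(f,f)=E[se^{-(1-s)S}RF(S)^2]$$
for all $f$. Taking $s=1$ gives the first formula. Integrating over $s$ gives the second. ∎

**Proof of Corollary 4.** Both $P_r$ and $G$ are product laws with continuous margins. By the probability integral transform, the mean of $h$ and the order of its first nonzero projection are the same under all such laws. So $\theta_r=\theta$, condition (2) holds, and Theorem 1 applies with $\nu=\infty$.

The marginal transforms commute with $\vee$ and almost surely preserve sign patterns. They send $G^s$ to the law with distribution function $(u_1u_2)^s$. Hence the limits depend only on $h$. They are nonconstant by Theorem 2(b).

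Write $\mathcal H=\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_{12}$. Here $\mathcal H_j$ consists of the centred functions of coordinate $j$, and $\mathcal H_{12}=\mathcal H_1\otimes\mathcal H_2$. We show that $h_c\in\mathcal H_{12}^{\otimes c}$.

Take a bounded $\phi$ in $\mathcal H_1$ or $\mathcal H_2$. For small $|t|$, the law $G^{(t)}=(1+t\phi)G$ is a product with continuous margins and is equivalent to $G$.

- If $c=1$, then $\int h\,d(G^{(t)})^{\otimes p}=\theta$. The coefficient of $t$ gives $\int h_1\phi\,dG=0$.
- If $c=2$, then $\int h(x,\cdot)\,d(G^{(t)})^{\otimes(p-1)}=\theta$ for $G$-almost every $x$. The coefficient of $t$ gives $\int h_2(x,y)\phi(y)\,G(dy)=0$.

This proves the claim. On $\mathcal H_{12}$, the form $\rho_s$ is the tensor product of the two marginal forms. By (10), each of these lies between $0$ and $s\,\mathrm{Id}$. The compression of $K$ to $\mathcal H_{12}$ therefore has norm at most $2\int_0^1s^2ds=2/3$, and so
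$$\langle h_c,K^{\otimes c}h_c\rangle\le(2/3)^c\|h_c\|^2.$$
Finally, $J_c(h_c)$ and $I_c^K(h_c)$ have equal variance for $c\le2$. ∎

## 6. Proof of Theorem 3

**Construction.** Choose integers $r_1,j_1,r_2,j_2,\dots$ recursively, and set
$$
k_l=\lceil j_l^\delta\rceil,\qquad \lambda_l=k_lr_l,\qquad n_l=j_l\lambda_l,\qquad A_l=(j_l/k_l)^{1/2}.
$$
We require $r_1\ge3$, $j_l^\delta\ge r_l^2$ and $r_{l+1}\ge n_l$. One more lower bound on $r_l$, depending only on earlier choices, is imposed below. These requirements give
$$r_{l+1}\ge2r_l,\qquad \sum_l1/j_l\le1/4,\qquad A_l^{2+\nu}\le j_l.$$

Let $E_t$ be standard exponential and $\zeta_{l,t}$ Bernoulli with mean $1/n_l$, all independent. Define
$$
\chi_{l,t}=\max_{0\le s<\lambda_l}\zeta_{l,t-s},\qquad D_t=\sum_l\frac{A_l}{r_l}\chi_{l,t},\qquad X_t=-E_t-D_t .
$$
Since $P(\chi_{l,t}=1)\le1/j_l$, the sum is almost surely finite and $P(D_t=0)\ge3/4$. Write $D_t^{<l}$ for the sum over levels below $l$.

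Take $a_r=1/r$ and $b_r=0$. For sample sizes $r_l^2\le n<r_{l+1}^2$, use the block length $r=r_l$. Then $r\to\infty$ and $m\to\infty$. Condition (C) is trivial.

**Condition (D).** For $x>0$, conditioning on $D$ gives
$$
P(rM_{\lfloor rs\rfloor,1}\le-x)=E\exp\Big\{-\frac1r\sum_{t\le rs}(x-rD_t)_+\Big\}\to e^{-sxP(D_0=0)}.
$$
Here we used that $(x-rD_0)_+\to x\mathbf 1\{D_0=0\}$ in $L^1$, and that $D$ is ergodic, being a factor of an i.i.d. sequence.

**Mixing.** Replace all innovations at times $t\le0$ by independent copies. This makes $(X_t)_{t\ge j}$ independent of the original past without changing its law. It changes that sequence with probability at most $\sum_{i:\lambda_i>j}2/j_i$, so this sum bounds $\beta(j)$.

By subadditivity of $x\mapsto x^\delta$, for $n<r_{l+1}^2$,
$$
\sum_{j\le n}\beta(j)^\delta\le2\sum_ij_i^{-\delta}\min(\lambda_i,n)\le4\sum_{i\le l}r_i+2r_{l+1}^2\sum_{i>l}r_i^{-2}\le8r_l+3.
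$$
Hence $\eta_n=O(1)$.

**Condition (H).** For $r=r_l$,
$$
|Z_{r,1}|\le r\min_{1\le t\le r}(E_t+D_t^{<l})+\sum_{i\ge l}\frac r{r_i}A_i\max_{1\le t\le r}\chi_{i,t}.
$$
For $i\ge l$ we have $P(\max_{1\le t\le r}\chi_{i,t}=1)\le2/j_i$. So $A_i\max_t\chi_{i,t}$ has $L^{2+\nu}$-norm at most $2$, and the last sum has norm at most $4$.

The process $D^{<l}$ is bounded and finitely dependent. Except on an event whose probability is exponentially small in $r$, it vanishes at $r/2$ or more of the times $1,\dots,r$. Given such a path, the first term is stochastically smaller than $2E_1$. On the exceptional event it is at most $r(E_1+\|D_0^{<l}\|_\infty)$.

We may therefore choose $r_l$ so large that the first term has norm at most $2\|E_1\|_{2+\nu}+1$. This proves (H).

**Failure of normality.** Let $n=n_l$ and $r=r_l$. Then $m=j_lk_l$ and $\sqrt mA_l=j_l$. Let $Z'_{r,t}$ be the normalised block maxima of $-E-D^{<l}$. With minima and maxima taken over the block starting at $t$,
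$$
A_l\min\chi_l\le Z'_{r,t}-Z_{r,t}\le A_l\max\chi_l+\sum_{i>l}\frac r{r_i}A_i\max\chi_i .
$$
We use three estimates.

- The last sum has mean at most $4/m$.
- The probability that $\chi_l$ is not constant on the block is at most $2/m$.
- $E|\chi_{l,t}-\sum_{0\le s<\lambda_l}\zeta_{l,t-s}|\le j_l^{-2}$.

Together they give
$$
\sqrt m\,E\Big|Z'_{r,t}-Z_{r,t}-A_l\sum_{0\le s<\lambda_l}\zeta_{l,t-s}\Big|\le\frac4{\sqrt m}+\frac2{k_l}+\frac1{j_l}\to0. \tag{12}
$$

In schemes db and sb, $U_n$ is the average of $Z_{r,t}$ over the block starts $t$, and $\theta_r=EU_n$. Let $U_n'$ be the corresponding average of $Z'_{r,t}$.

Average $j_l\sum_s\zeta_{l,t-s}$ over the block starts. Only the $\zeta_{l,u}$ with $-\lambda_l<u\le n$ occur. Their coefficients are at most $2$, and tend to $1$ uniformly for $1\le u\le n-2\lambda_l$. Put $B_l=\sum_{u=1}^n\zeta_{l,u}$. Since $\lambda_l/n\to0$, estimate (12) shows that $\sqrt m(U_n'-U_n)-B_l\to0$ in $L^1$. Centring gives
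$$
\sqrt m(U_n-\theta_r)=\sqrt m(U_n'-EU_n')+(1-B_l)+o_P(1).
$$
The first two terms on the right are independent, and $B_l$ converges in law to a Poisson variable $B$ with mean one.

Suppose the left side had a normal limit. The characteristic function of $1-B$ has no zeros, so by Lévy's continuity theorem the first term would also converge in law. A normal law would then have the law of $1-B$ as a convolution factor. This contradicts Cramér's theorem that every convolution factor of a normal law is normal. ∎
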